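\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\stat}[1]{\vskip 0.3cm{\bf #1}}
\newcommand{\pf}{\vskip 0.3cm{\sc Proof.} }

\begin{document}

\centerline{\bf Sharp embedding theorems for weighted Sobolev spaces}
\centerline{\bf on subanalytic domains}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT.}
\bigskip
{\small Let $D\subset\R^n$ be an arbitrary bounded subanalytic domain, and let $w,v$ be integrable products of powers of distances to subanalytic sets lying outside $D$. We determine, up to its boundary, the set of exponents $p\le s$ for which the embedding $W^1_p(D,w)\hookrightarrow L_s(D,v)$ is bounded or compact. The critical exponent is given by a shortest path problem for an explicit metric, and we prove that it is a piecewise rational function of $p$. In particular, the critical exponents of $W^1_1(D)$ and $W^1_2(D)$ are always rational or infinite. The method is to average the composition operators induced by random quasiisometrical homeomorphisms of the domain onto itself. An example shows that, in contrast with power cusps, the answer cannot be expressed by a single effective dimension.}
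\vskip 0.5cm

\head{Introduction}

The solvability of a degenerate elliptic boundary problem depends on the range of $s$ for which the embedding
$$
W^1_p(D,w)\hookrightarrow L_s(D,v)
$$
holds [1]. This range is governed jointly by the weights and by the singularities of $\partial D$. Maz'ya's criterion [2] describes it for any domain, but requires estimates of the capacities of all compact subsets.

Explicit answers are known for model singularities (see [3]). V.~Gol'dshtein and A.~Ukhlov [4], developing the method of [5], transferred the problem to a smooth domain by means of a homeomorphism with bounded mean distortion. For the cusp $0<x_i<x_n^{\gamma_i}$, $0<x_n<1$, and the weights $w=v=|x|^\alpha$ they obtained compactness for
$$
s<\frac{Np}{N-p},\qquad N=\alpha+1+\gamma_1+\dots+\gamma_{n-1}.
$$
They identified the description of the interaction between weights and boundary singularities as the main difficulty of the non-smooth case. There are also theorems for wide classes of irregular domains [6--8], whose exponents are sharp for the class but not for each of its members. For subanalytic domains, which include all bounded domains given by finitely many polynomial inequalities, Sobolev and Poincar\'e type inequalities were proved by L.~Bos and P.~Milman [9] and by A.~Valette and G.~Valette [10, 11]. As far as we know, the optimal exponent for such domains has not been found, even without weights.

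In this paper we find it, in all dimensions and with no restriction on the singularities. Let $S_0\subset\dots\subset S_{n-1}$ be the skeletons of a Lipschitz stratification of the boundary and of the singular sets of the weights. For $x\in D$ and $0<\lambda\le1$ put
$$
V_\lambda(x)=\prod_{j=0}^{n-1}\min\{\lambda,\dist(x,S_j)\},\qquad
R_p(x,\lambda)=\inf_\gamma\int_0^\lambda (wV_\lambda)^{-1/p}(\gamma(\tau))\,d\tau,
$$
where $\gamma$ is a curve in $D$ which starts at $x$ and has speed at most one. Let $\sigma(p)$ be the infimum of those $\sigma\ge0$ for which $(vV_\lambda)^\sigma R_p$ is bounded. We prove that for $s\ge p$ the embedding is compact if $1/s>\sigma(p)$ and fails if $1/s<\sigma(p+0)$. We also prove that $\sigma$ is piecewise rational, so that $1/\sigma(p)$ is the exact threshold for all but finitely many $p$. If $w\equiv1$, there are no exceptions with $p<3$. We do not decide whether the embedding holds at the critical exponent itself, and at a possible jump of $\sigma$ we have only the two bounds just stated.

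As in [4], the tool is composition operators. However, we do not map a model domain onto $D$. We use the Lipschitz stratifications of T.~Mostowski and A.~Parusi\'nski [12--14] to construct a random quasiisometrical homeomorphism of $D$ onto itself which spreads every point $x$ over a set of volume $V_\lambda(x)$. Averaging over homeomorphisms goes back to de Rham [15], and the use of thick families of curves to Semmes [16]. The quantity $R_p$ is an anisotropic relative of the subhyperbolic metrics used for $p>n$ in [17, 18]. The replacement of a curve by a chain with boundedly many links is modelled on the work of Kurdyka and Orro [19].

The paper is organized as follows. Section 1 contains definitions and two lemmas on subanalytic functions. The random homeomorphisms are constructed in section 2. In section 3 we prove the embedding theorem and compute an example. Section 4 treats the dependence of the critical exponent on $p$. Section 5 gives an application to the Neumann problem.

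\head{1.~Subanalytic domains and weights}

Throughout, subanalytic means globally subanalytic; for bounded sets this is the usual notion. Let $D\subset\R^n$, $n\ge2$, be a bounded subanalytic domain, and let $Z_1,\dots,Z_m$ be nonempty compact subanalytic subsets of $\R^n\setminus D$. We consider the weights
$$
w=\prod_i\dist(\cdot,Z_i)^{\alpha_i},\qquad v=\prod_i\dist(\cdot,Z_i)^{\beta_i},\qquad \alpha_i,\beta_i\in\R,
$$
and assume only that they are integrable over $D$. The space $W^1_p(D,w)$, $1\le p<\infty$, consists of the weakly differentiable functions with finite norm
$$
\|u\mid W^1_p(D,w)\|=\Bigl(\int_D|u|^pw\,dx\Bigr)^{1/p}+\Bigl(\int_D|\nabla u|^pw\,dx\Bigr)^{1/p}.
$$
Since $w$ is positive and continuous in $D$, this space is complete and its smooth elements are dense in it.

Replacing $Z_i$ by $\partial Z_i$ does not change the weights on $D$. So we may assume that $X=\partial D\cup Z_1\cup\dots\cup Z_m$ has dimension less than $n$. A {\it stratification} is a chain of compact subanalytic sets
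$$
\emptyset\ne S_0\subset S_1\subset\dots\subset S_{n-1}=X
$$
such that $S_0$ is finite and $S_j\setminus S_{j-1}$ is empty or is a $j$-dimensional $C^2$-submanifold. The points of $S_0$ and the components of these manifolds are the strata. We require $\partial D$ and each $Z_i$ to be unions of strata. A {\it tangent field} is a Lipschitz vector field on $\R^n$ which is tangent to every stratum. Put
$$
h_j(x)=\dist(x,S_{j-1}),\qquad j=1,\dots,n.
$$

\stat{Definition~1.} A stratification is {\it regular} if there is a constant $L_0$ with the following property. For $1\le j<n$, every $z\in S_j\setminus S_{j-1}$ and every vector $e$ tangent to $S_j$ at $z$, there is a tangent field $\xi$ with $\xi(z)=e$ and $\Lip\xi\le L_0|e|/h_j(z)$.
\vskip 0.3cm

Regular stratifications exist. Indeed, by Parusi\'nski's theorem [14] a compact subanalytic set has a Lipschitz stratification compatible with finitely many given compact subanalytic subsets. We include a point among them, so that $S_0\ne\emptyset$. Such a stratification has the following extension property [13]: if $W$ is compact and $S_{j-1}\subset W\subset S_j$, then every $L$-Lipschitz field on $W$ tangent to the strata extends to a $CL$-Lipschitz field on $X$ tangent to the strata. Apply this to the field equal to $0$ on $S_{j-1}$ and to $e$ at $z$, and extend the result to $\R^n$ by Kirszbraun's theorem.

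We fix a regular stratification. For $0<\lambda\le1$ we write
$$
r_j=\min\{h_j,\lambda\},\qquad V=V_\lambda=r_1r_2\cdots r_n,\qquad \rho=\rho_p=(wV_\lambda)^{-1/p}.
$$
Note that $r_1\ge\dots\ge r_n$, and that $h_n=\dist(\cdot,\partial D)$ on $D$. Constants $C,c$ never depend on $\lambda$, on points or on functions. A constant is called {\it geometric} if it is also independent of the exponents $p,\alpha,\beta$. The sign $\asymp$ denotes a two-sided estimate.

We shall use the following known facts.

(I) Consider a family of sets definable in the o-minimal structure $\R_{\rm an,exp}$. This covers sets given by inequalities between products of real powers of subanalytic functions, with the powers among the parameters. The sets of the family have a bounded number of components. Two points of one component can be joined in it by an arc whose length inside every ball of radius $r$ is at most $Cr$. This follows from definable triviality [20] and the Cauchy--Crofton formula.

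(II) If $S$ is subanalytic and $\dim S\le j$, then for $r\le R$ the set $S\cap B(y,R)$ can be covered by $C(R/r)^j$ balls of radius $r$ [21, Chapter 5].

(III) The preparation theorem [14, 22]. Let $f_k$ be finitely many positive subanalytic functions on a subanalytic set $Y\subset\R^l\times\R$. Then $Y$ is a finite disjoint union of graphs of continuous subanalytic functions and of bands
$$
\{(x,\theta(x)\pm\tau):\ x\in B,\ b_-(x)<\tau<b_+(x)\},
$$
with one sign for each band, on which $f_k\asymp A_k(x)\tau^{q_k}$. Here $q_k\in\mathbb Q$, the functions $\theta,b_\pm,A_k$ are continuous and subanalytic, $b_-$ is positive or identically $0$, and $b_+$ is finite or identically $+\infty$. In particular, a positive subanalytic function of $t>0$ is comparable to a rational power of $t$ near $0$, which gives the \L ojasiewicz inequality.

\stat{Definition~2.} Let $a=(p,\alpha,\beta)$ and let $Y$ be subanalytic. A function $H(a,y)$, $y\in Y$, is {\it tame} if there are finite partitions of the parameter space into semialgebraic sets and of $Y$ into subanalytic sets such that, on each product of pieces, either $H\equiv\pm\infty$ or
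$$
H(a,y)=\max_i\min_j\sum_kc_{ijk}(a)\log f_k(y)+O(1).
$$
Here the index sets are finite, the $f_k$ are positive subanalytic functions, the $c_{ijk}$ are rational functions with rational coefficients, and the bound $O(1)$ may depend on $a$.
\vskip 0.3cm

Maxima, minima and negatives of tame functions are tame, by the distributive law for $\max$ and $\min$.

\stat{Lemma~1.} If $H$ is tame on $Y\subset\R^l\times\R^k$, then its supremum and infimum over the fibres of $Y$ are tame on $\R^l$.

\pf It suffices to treat the supremum, with $k=1$. By (III) we may assume that $Y$ is a band (graphs are trivial) and that $H$ is a single minimum. Then
$$
H=\min_j\bigl(l_j(x)+c_j\eta\bigr)+O(1),\qquad \eta_-<\eta=\log\tau<\eta_+,
$$
where $\eta_\pm=\log b_\pm(x)$ and the $l_j$ are linear forms in the $\log A_k(x)$. All coefficients are rational in $a$. Subdivide the parameter space so that the signs of the $c_j$ are fixed. The inequalities $l_j+c_j\eta>M$ have a common solution in $(\eta_-,\eta_+)$ exactly when each lower bound for $\eta$ is less than each upper bound. Hence the supremum is, up to $O(1)$, the least of the quantities
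$$
l_j\ \ (c_j=0),\qquad l_j+c_j\eta_+\ \ (c_j>0),\qquad l_j+c_j\eta_-\ \ (c_j<0),
$$
$$
\frac{c_jl_i-c_il_j}{c_j-c_i}\ \ (c_j>0>c_i).
$$
This function is tame.

\stat{Lemma~2.} Let $f_k$ be finitely many positive subanalytic functions on a subanalytic set $Y\subset\R^l\times\R^n$. There is a finite subanalytic partition of $Y$ with the following property. Let $f=\prod f_k^{a_k}$, $a_k\in\R$. Then any two points $z,z'$ in one fibre of one piece over $\R^l$ can be joined in this fibre by a path on which $f\le C\max\{f(z),f(z')\}$. The constant does not depend on the fibre.

\pf We use induction on $n$, the case $n=0$ being trivial. Apply (III) to the last variable. For a graph use the induction hypothesis directly. For a band, partition its base by the induction hypothesis applied to the $A_k$ and to those of $b_\pm$ which are positive and finite. On the band $f\asymp A(x)\tau^q$, where $A=\prod A_k^{a_k}$.

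Let $q>0$ and $b_->0$. Move both points vertically to the section $\tau=\min\{2b_-,(b_-+b_+)/2\}$. Join them along this section, over a path in the base which is suitable for $Ab_-^q$. If $q>0$ and $b_-=0$, use a path suitable for $A$ and a sufficiently small constant value of $\tau$. If $q<0$, use in the same way the section $\tau=(b_-+b_+)/2\asymp b_+$, or a large constant if $b_+=\infty$. If $q=0$, use any continuous section over a path suitable for $A$.

\head{2.~Quasiisometrical automorphisms and averaging}

A {\it $Q$-automorphism} is a $Q$-bi-Lipschitz homeomorphism of $\R^n$ which maps each of the sets $D$, $Z_i$, $S_j$ onto itself. It changes $h_j$, $r_j$, $V$, $w$, $v$ and $\rho$ by factors which are bounded in terms of $Q$, $n$ and the exponents.

The flow of a tangent field preserves every stratum, by uniqueness of trajectories and induction on the dimension of the stratum. So it preserves $\partial D$, and hence $D$. Thus for times $|\tau|\le1$ the flow of an $L$-Lipschitz tangent field consists of $\exp(L)$-automorphisms.

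We shall twice use the following estimate. Let $y(\tau),y'(\tau)$ be trajectories of Lipschitz fields $\xi,\xi'$ with $y(0)=y'(0)$. Suppose that $\Lip\xi\le1/10$ and that $|(\xi-\xi')(y'(\tau))-e|\le|e|/10$ for some vector $e$ and all $\tau\in[0,1]$. Then
\begin{equation}\label{gr}
|y(1)-y'(1)-e|\le|e|/2 .
\end{equation}
Indeed, $\Delta=y-y'$ satisfies $|\dot\Delta-e|\le(|\Delta|+|e|)/10$, and Gronwall's inequality gives $|\Delta|\le4|e|$.

\stat{Lemma~3.} There is a geometric constant $L\ge1$ with the following property. For $1\le j\le n$ and $z\notin S_{j-1}$ there are a $j$-dimensional subspace $T\subset\R^n$ and tangent fields $\xi_e$, depending linearly on $e\in T$, such that
$$
\xi_e(z)=e,\qquad \Lip\xi_e\le L|e|/h_j(z).
$$

\pf We use downward induction on $j$. For $j=n$ take $\xi_e(y)=(1-|y-z|/h_n(z))_+\,e$. Let $j<n$, and let $\kappa$ be a small geometric constant. If $h_{j+1}(z)\ge\kappa h_j(z)$, restrict the fields constructed for $j+1$ to a $j$-dimensional subspace.

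Otherwise a point $z'\in S_j$ nearest to $z$ satisfies $|z-z'|<\kappa h_j(z)$ and $h_j(z')\ge h_j(z)/2$. Apply Definition~1 to an orthonormal basis of the tangent space at $z'$ and extend linearly. We get fields $\xi'_e$ with $\xi'_e(z')=e$ and $\Lip\xi'_e\le2nL_0|e|/h_j(z)$. For small $\kappa$ we have $|\xi'_e(z)-e|\le|e|/2$. So $e\mapsto\xi'_e(z)$ is an isomorphism onto a subspace $T$, and its inverse has norm at most $2$. Composing with this inverse gives the required fields.
\vskip 0.3cm

The next theorem is the basis of the method. The symbol $\E$ denotes expectation.

\stat{Theorem~1.} There are geometric constants $Q,C$ such that for every $\lambda\in(0,1]$ there is a random family $\Phi^\tau$, $0\le\tau\le1$, of $Q$-automorphisms with the following properties: $\Phi^0$ is the identity, the curves $\tau\mapsto\Phi^\tau z$ are $Q\lambda$-Lipschitz, and $\Phi=\Phi^1$ satisfies
\begin{equation}\label{dens}
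\E f(\Phi z)\le\frac C{V_\lambda(z)}\int_Df(y)\,dy
\end{equation}
for all $z\in D$ and all Borel functions $f\ge0$.

\pf Fix $j$ and put $\kappa=1/(30L)$. The function $r_j$ is $1$-Lipschitz. So $\R^n\setminus S_{j-1}$ has a Whitney covering by balls $B_k=B(z_k,\kappa r_j(z_k))$ such that the balls $3B_k$ have bounded overlap. Take cut-off functions $0\le\chi_k\le1$ equal to $1$ on $2B_k$ and to $0$ outside $3B_k$, with $\Lip\chi_k\le C/r_j(z_k)$. Let $T_k$ and $\xi^k_e$ be given by Lemma~3 at $z_k$. Then $|\xi^k_e-e|\le|e|/10$ on $3B_k$.

Choose independent random vectors $e_k$, uniformly distributed in the balls $\{e\in T_k:|e|\le\varepsilon r_j(z_k)\}$, and put
$$
\Xi=\sum_k\chi_k\,\xi^k_{e_k}.
$$
This is a tangent field with $|\Xi|\le C\varepsilon r_j$ and $\Lip\Xi\le C\varepsilon$. Fix a geometric $\varepsilon$ so small that $\Lip\Xi\le1/10$ and that trajectories starting in $B_k$ stay in $2B_k$ for unit time. Let $\Theta_j^\tau$ be the flow of $\Xi$, and $\Theta_j=\Theta_j^1$. The flow depends continuously on the sequence $(e_k)$, so it is measurable.

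Let $z\in B_k$. Fix all the random vectors except $e_k$. By (\ref{gr}), two values $e,e'$ of $e_k$ give points $\Theta_jz$ at distance at least $|e-e'|/2$. Therefore, for every ball $B(y,r)$,
\begin{equation}\label{ball}
\mathbb P\{\Theta_jz\in B(y,r)\}\le C\bigl(r/r_j(z)\bigr)^j .
\end{equation}

Take these flows independently for $j=1,\dots,n$ and put $\Phi^\tau=\Theta_1^\tau\circ\dots\circ\Theta_n^\tau$. Only (\ref{dens}) needs a proof. Fix $z\in D$ and write $r_i=r_i(z)$. We claim that the random point $\Theta_j\cdots\Theta_nz$ lies in $B(z,Cr_j)$ and has a density not exceeding
$$
Cd_j,\qquad d_j=(r_j^{\,j}\,r_{j+1}\cdots r_n)^{-1}.
$$
For $j=n$ this follows from (\ref{ball}). Suppose that it holds for $j$. The map $\Theta_{j-1}$ is bi-Lipschitz. So, conditionally on $\Theta_{j-1}$, the density of $\Theta_{j-1}\Theta_j\cdots\Theta_nz$ at $y$ is at most $Cd_j$, and it vanishes unless $|y-\Theta_{j-1}z|\le Cr_j$. By (\ref{ball}) the unconditional density is at most $Cd_j(r_j/r_{j-1})^{j-1}=Cd_{j-1}$. The point lies in $B(z,Cr_{j-1})$ because $r_j\le r_{j-1}$. This proves the claim, and for $j=1$ it is (\ref{dens}).
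\vskip 0.3cm

Since $w(\Phi z)\asymp w(z)$ and $|\Phi z-z|\le Q\lambda$, H\"older's inequality and (\ref{dens}) give, for $g\ge0$,
\begin{equation}\label{av}
\E g(\Phi z)\le C\rho_p(z)\,\|g\mid L_p(D\cap B(z,Q\lambda),w)\| .
\end{equation}

\stat{Lemma~4.} There is $\delta>0$ such that on $D$
\begin{equation}\label{dec}
wV_\lambda+vV_\lambda\le Cr_n^\delta .
\end{equation}
Moreover, for every $\varepsilon>0$ and $x\in\R^n$,
\begin{equation}\label{int}
\int_{D\cap B(x,\lambda)}r_n^\varepsilon\,\frac{dz}{V_\lambda(z)}\le C(\varepsilon)\lambda^\varepsilon .
\end{equation}

\pf By (\ref{dens}), $w(z)V_\lambda(z)$ is at most a constant times the integral of $w$ over the set $\{y\in D\cap B(z,Q\lambda):h_n(y)\le Qh_n(z)\}$. The measure of this set tends to zero uniformly as $r_n(z)\to0$. So the function $\omega(t)=\sup\{w(z)V_\lambda(z):r_n(z)\le t\}$, where the supremum is over $z$ and $\lambda$, is bounded and tends to zero with $t$. By Lemma~1, $\log\omega(t)=\delta\log t+O(1)$ for small $t$. Hence $\delta>0$. The same argument applies to $v$, and (\ref{dec}) follows.

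Let $0\le k_1\le\dots\le k_n$ be integers, $a_j=2^{-k_j}\lambda$ and $a_0=\lambda$. Let $E$ be the set of $z\in B(x,\lambda)$ with $a_j/2<r_j(z)\le a_j$ for all $j$. The part of $E$ in a ball of radius $a_{j-1}$ can be covered by $C(a_{j-1}/a_j)^{j-1}$ balls of radius $a_j$. This is trivial if $a_j=\lambda$. Otherwise $E$ lies within distance $a_j$ of $S_{j-1}$, and (II) applies. Hence
$$
|E|\le Ca_n^n\prod_{j=1}^n(a_{j-1}/a_j)^{j-1}=Ca_1\cdots a_n .
$$
So $E$ contributes at most $C(2^{-k_n}\lambda)^\varepsilon$ to (\ref{int}). There are at most $(k_n+1)^{n-1}$ such sets for each $k_n$, and summation completes the proof.

\head{3.~Embedding operators for subanalytic domains}

{\bf Definition~3.} The {\it cost} of a $1$-Lipschitz curve $\gamma:[0,\lambda]\to D$ is the integral $\int_0^\lambda\rho_p(\gamma(\tau))\,d\tau$. Let $R_p(x,\lambda)$ be the infimum of the costs of such curves with $\gamma(0)=x$. Put
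$$
\sigma(p)=\inf\Bigl\{\sigma\ge0:\ \sup_{x\in D,\ 0<\lambda\le1}\bigl(v(x)V_\lambda(x)\bigr)^\sigma R_p(x,\lambda)<\infty\Bigr\}.
$$

A curve is allowed to rest, so $R_p\le\lambda\rho_p\le Cr_n^{-M}$ for some $M$. By (\ref{dec}), the function $\sigma$ is finite and nonincreasing. A $Q$-Lipschitz curve $\gamma$ can be replaced by $\gamma(\tau/Q)$, which multiplies the integral by at most $Q$. Hence $R_p(\Psi x,\lambda)\asymp R_p(x,\lambda)$ for every $Q$-automorphism $\Psi$.

\stat{Theorem~2.} Let $1\le p\le s<\infty$. If $1/s>\sigma(p)$, then the embedding operator
$$
i:W^1_p(D,w)\hookrightarrow L_s(D,v)
$$
is compact. Conversely, if this operator is bounded, then $1/s\ge\sigma(p+0)$.

\pf Let $1/s>\sigma(p)$. Take a smooth $u\in W^1_p(D,w)$ and put $g=|u|+|\nabla u|$. Define the averaged composition operator $A_\lambda u(z)=\E u(\Phi z)$, where $\Phi$ is given by Theorem~1 at the scale $\lambda$. Then $A_\lambda u\to u$ pointwise as $\lambda\to0$. Put $F_\lambda=A_{\lambda/2}u-A_\lambda u$. We claim that
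\begin{equation}\label{pt}
|F_\lambda(x)|\le CR_p(x,\lambda)\,G,\qquad G=\|g\mid L_p(D\cap B(x,C\lambda),w)\| .
\end{equation}

Let $\Psi^\tau$ be the random family at the scale $\lambda/2$, independent of $\Phi^\tau$. Note that $V_{\lambda/2}\asymp V_\lambda$. For $z\in D$ with $|z-x|\le\lambda$, we join both $\Phi z$ and $\Psi z$ to $\Psi\Phi z$ and obtain
$$
|u(\Phi z)-u(\Psi z)|\le C\lambda\int_0^1\bigl(g(\Psi^\tau\Phi z)+g(\Psi\Phi^\tau z)\bigr)\,d\tau .
$$
In the first term fix $\Psi^\tau$, apply (\ref{av}) to $g\circ\Psi^\tau$, and change variables. In the second term fix $\Phi^\tau$ and apply (\ref{av}) for $\Psi$ at the point $\Phi^\tau z$. This gives
$$
|F_\lambda(z)|\le C\lambda\rho(z)G .
$$
Now let $\gamma$ be a curve from $x$ as in Definition~3. Integrate $|\nabla u|$ along $\Phi\circ\gamma$ and $\Psi\circ\gamma$, and use (\ref{av}) again. For $0\le t\le\lambda$ we get
$$
|F_\lambda(x)-F_\lambda(\gamma(t))|\le CG\int_0^\lambda\rho(\gamma(\tau))\,d\tau .
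$$
For some $t$ the number $\lambda\rho(\gamma(t))$ does not exceed the cost of $\gamma$. The last two estimates therefore give (\ref{pt}). Since $|A_1u(z)|\le C\rho(z)G$ by (\ref{av}), the same argument proves (\ref{pt}) for $A_1u$, with $\lambda=1$.

Choose $\sigma$ with $\sigma(p)<\sigma<1/s$. For a cube $K$ with side $\lambda$, Lemma~4 gives
$$
\int_{D\cap K}R_p^s\,v\,dx\le C\int_{D\cap K}(vV_\lambda)^{1-s\sigma}\frac{dx}{V_\lambda}\le C\lambda^{\varepsilon},\qquad\varepsilon=\delta(1-s\sigma)>0 .
$$
Sum over a grid of such cubes. The enlarged cubes have bounded overlap and $s\ge p$, so
$$
\|F_\lambda\mid L_s(D,v)\|\le C\lambda^{\varepsilon/s}\|u\mid W^1_p(D,w)\| .
$$
The function $A_1u$ is estimated in the same way. Since $u=A_1u+\sum_{k\ge0}F_{2^{-k}}$ and smooth functions are dense, the embedding is bounded.

This argument also applies to some $s_1>s$. So a bounded sequence in $W^1_p(D,w)$ is bounded in $L_{s_1}(D,v)$. By Rellich's theorem on interior balls it has a subsequence converging almost everywhere. As $v$ is integrable, this subsequence converges in $L_s(D,v)$. Hence the embedding is compact.

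Conversely, suppose that the embedding is bounded, and let $q>p$. Fix $x$ and $\lambda$, and put $U(z)=R_q(z,\lambda)$. Then $U\le\lambda\rho_q$. Adding a short segment at the beginning of a curve and cutting off its end, we see that $U$ is locally Lipschitz and $|\nabla U|\le\rho_q$. Let $u=\chi U$, where $\chi$ is a $1/\lambda$-Lipschitz cut-off function equal to $1$ on $B(x,Q\lambda)$ and to $0$ outside $B(x,2Q\lambda)$. By Lemma~4,
$$
\|u\mid W^1_p(D,w)\|^p\le C\int_{D\cap B(x,2Q\lambda)}(wV_\lambda)^{1-p/q}\frac{dz}{V_\lambda}\le C .
$$
On the other hand, $u(\Phi x)\asymp U(x)$ and $v(\Phi x)\asymp v(x)$. Thus by (\ref{dens})
$$
v(x)U(x)^s\le C\,\E\bigl[(vu^s)(\Phi x)\bigr]\le\frac C{V_\lambda(x)}\int_Du^sv\,dz\le\frac C{V_\lambda(x)} .
$$
Hence $\sigma(q)\le1/s$ for every $q>p$. Theorem~2 is proved.

\stat{Remark~1.} Suppose that $w$ satisfies the $A_p$-condition and the sets $Z_i$ meet $D$ in sets of dimension at most $n-2$. Such sets are removable for $W^1_p(D,w)$, because $L_p(D,w)\subset L_1(D)$. So this case is covered by Theorem~2 for the domain $D\setminus\bigcup Z_i$.

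\stat{Example.} Write points of $\R^3$ as $(x_1,x_2,t)$. Let $w=v=1$ and
$$
D=\bigl((-1,1)^2\times(0,1/2)\bigr)\setminus\bigl\{\max(|x_1|,|x_2|)=t^2,\ |x_2|\ge t^4\bigr\}.
$$
The removed surface bounds a cuspidal tube, which communicates with the rest of the box through two slits of width $2t^4$. We show that the critical exponent is
$$
s^*(p)=\frac{5p}{5-p}\quad\Bigl(1\le p\le\frac43\Bigr),\qquad s^*(p)=\frac{p(2p-1)}{3p-1-p^2}\quad\Bigl(\frac43\le p<2\Bigr).
$$
Equivalently, $1/s^*=1/p-1/N$, where $N=1+4/\mu$ and $\mu=\max\{1,4-4/p\}$.

The stratification by vertices, edges and faces is regular. Near a point $z$ of a face use fields supported in $B(z,ch_2(z))$. For the edges near the origin use a cut-off of the field
$$
\bigl(2x_1,\ 2x_2+2\,{\rm sgn}(x_2)\min\{|x_2|,t^4,(t^2-|x_2|)_+\},\ t\bigr).
$$
Away from the origin the boundary is locally diffeomorphic to a polyhedron.

If $h_3(\gamma(\tau))\ge c\tau$ along a $1$-Lipschitz curve from $x$, then $V(\gamma(\tau))\ge c\max\{V(x),\tau^3\}$. So this part of the curve costs at most $CV(x)^{1/3-1/p}$. Such a curve exists for the whole time $\lambda$ if $x$ is outside the tube or $t>1/4$. From the other points there is such a curve leading to the axis. Since $N\ge3$, it remains to bound $V^{1/p-1/N}R_p$ at $x=(0,0,t)$ for $t\le1/4$ and $\lambda\ge t^2$. There $V\asymp\ell t^4$, where $\ell=\min\{\lambda,t\}$. Moving up the axis, and resting at the height $1/4$, costs at most $C\ell V^{-1/p}$. Leaving through a slit costs at most
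$$
C\ell^{-1/p}\int_0^\infty(t^4+\tau)^{-2/p}\,d\tau\le Ct^{4-4/p}V^{-1/p}.
$$
With $b=\min\{\ell,t^{4-4/p}\}\le t^\mu$ we get $V^{1/p-1/N}R_p\le Cb^{1-1/N}t^{-4/N}\le C$. By Theorem~2 the embedding is compact for $s<s^*$.

For the converse take $\lambda=t^\mu/2$ and a bump function of the height, supported in $(t-\lambda,t+\lambda)$. Cut it off within distance $t^4$ of the slits, and extend it by zero outside the tube. The integral of $|\nabla u|^p$ is at most $C(\lambda^{1-p}t^4+\lambda t^{8-4p})\le C\lambda^{N-p}$, while the integral of $|u|^s$ is at least $c\lambda^N$. Letting $t\to0$, we see that the embedding fails for $s>s^*$.
\vskip 0.3cm

Let us compare this with the cusps of [4], where $N$ does not depend on $p$. Here $N$ decreases from $5$ to $3$ and is not a linear function of $p$. So the usual passage from one exponent $p$ to a larger one [4, Lemma 3], which keeps $N$ fixed, loses sharpness already for semialgebraic domains without weights.

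\head{4.~Rationality of the critical exponent}

{\bf Theorem~3.} The half-line $[1,\infty)$ is divided by finitely many points into open intervals on each of which $\sigma$ is a rational function of $p$. These functions belong to a finite list of rational functions of $(p,\alpha,\beta)$ with rational coefficients, and the list does not depend on $\alpha,\beta$.
\vskip 0.3cm

The difficulty is that $R_p$ is an infimum over all curves. We shall replace it by an infimum over finitely many points. The first lemma allows us to put a short curve into a plane transversal to a stratum.

\stat{Lemma~5.} There are geometric constants $\kappa\in(0,1)$ and $K$ with the following property. Let $1\le j\le n$, $z\notin S_{j-1}$ and $B=B(z,\kappa h_j(z))$. Then there are an affine plane $P\ni z$ of dimension $n-j$ and a $K$-Lipschitz map $\pi:B\to P$, equal to the identity on $P\cap B$, such that:

(a) for each $y\in B$ there is a flow $\Psi^\tau$, $0\le\tau\le1$, of $K$-automorphisms with $\Psi^1y=\pi(y)$ and $|\Psi^\tau y-y|\le K|y-z|$;

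(b) if $j<n$, the set $\pi(S_j\cap B)$ has at most $K$ points.

\pf Take $T$ and $\xi_e$ from Lemma~3. Put $h=h_j(z)$, $\kappa=1/(100L)$ and $P=z+T^\perp$. Let $\Psi_e$ be the time one map of $\xi_e$. On $10B$ we have $|\xi_e-e|\le|e|/10$. For $|e|\le2\kappa h$ the trajectories starting in $B$ stay in $4B$ for unit time, and $\Lip\xi_e\le1/10$. By (\ref{gr}), for $y\in B$ and such $e,e'$,
$$
|\Psi_ey-\Psi_{e'}y-(e-e')|\le|e-e'|/2 .
$$
So $e\mapsto e-{\rm pr}_T(\Psi_ey-z)$ is a $1/2$-contraction of the ball $\{e\in T:|e|\le2\kappa h\}$ into itself. Its fixed point $e(y)$ is Lipschitz in $y$, vanishes for $y\in P$, and satisfies $|e(y)|\le2|y-z|$. The map $\pi(y)=\Psi_{e(y)}y$ has property (a).

The set in (b) lies in $S_j\cap P\cap4B$. In $4B$ the set $S_j$ is a $j$-dimensional manifold whose tangent spaces consist of the vectors $\xi_e$. So it is transversal to $P$ and the intersection is discrete. By (I) it has a bounded number of points.
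\vskip 0.3cm

For a nonempty finite set $F\subset X$ put $m_F=\min\{\lambda,\dist(\cdot,F)\}$. Given an integer $k$, define
$$
\widetilde R_p(x,\lambda)=\inf\ \max\Bigl\{\lambda\rho_p(y),\ \max_\Gamma m_F\rho_p\Bigr\}.
$$
The infimum is taken over the sets $F\subset X$ with at most $k$ points, the points $y\in D$, and the continuous paths $\Gamma$ in $D$ from $x$ to $y$.

\stat{Lemma~6.} There is a geometric constant $k$ such that for $1\le p<q$
$$
cR_q\le\widetilde R_p\le CR_p .
$$

\pf Let $b>\widetilde R_p(x,\lambda)$, and take corresponding $F$ and $y$. By (I), the points $x,y$ can be joined in $\{z\in D:m_F\rho_p\le b\}$ by an arc whose length in every ball of radius $r$ is at most $Cr$. Stop this arc at the first point where $\lambda\rho_p\le b$. Before this point $r_n\le m_F=\dist(\cdot,F)<\lambda$. So by (\ref{dec})
$$
\rho_q=\rho_p\,(wV)^{1/p-1/q}\le Cb\,\dist(\cdot,F)^{\varepsilon-1},\qquad\varepsilon=\delta(1/p-1/q).
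$$
Summing over dyadic annuli around the points of $F$, we see that the integral of $\rho_q$ over the arc is at most $Cb$. Follow the arc with unit speed, rest at its end, and keep the time interval $[0,\lambda]$. This gives $R_q\le Cb$.

We turn to the second inequality. Say that $z$ is {\it $(K,b)$-linked} to $z'$ if there is a $K$-automorphism $\Psi$ such that either $\Psi z'=z$, or $z$ and $\Psi z'$ are joined by a path in $\{y\in D:m_F\rho\le b\}$ for some $F\subset X$ with at most $K$ points. Links can be composed: apply the automorphism of the first link to the path and to the set $F$ of the second. So a chain of a bounded number of $(K,b)$-links is a $(K',Cb)$-link, where $K'$ depends only on $K$ and on the number of links.

We prove the following assertion by downward induction on $j=n,\dots,0$.

$(*_j)$ {\it There is a geometric constant $K_j$ such that, if a rectifiable curve $\gamma$ in $D$ from $z$ to $z'$ satisfies $\int_\gamma\rho\,ds\le b$ and $\int_\gamma ds/r_j\le1$, then $z$ is $(K_j,Cb)$-linked to $z'$. For $j=0$ the second hypothesis is omitted.}

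Let $j\ge1$. The function $r_j$ is $1$-Lipschitz. So after dividing $\gamma$ into a bounded number of arcs we may assume that its length is at most $\kappa h/(4K)$, where $h=h_j(z)$ and $\kappa,K$ are as in Lemma~5. The curve $\gamma'=\pi\circ\gamma$ starts at $z$ and lies in $D\cap P_0$, where $P_0=P\cap\overline B(z,\kappa h/4)$. By Lemma~5(a), its end is the image of $z'$ under a $K$-automorphism, and $\int_{\gamma'}\rho\,ds\le b':=Cb$. For $j=n$ we have $P=\{z\}$, and $(*_n)$ follows.

For $1\le j<n$ let $F$ consist of $\pi(S_j\cap B)$ and of one point of $S_{j-1}$ nearest to $z$. Then
\begin{equation}\label{pole}
m_F\le Cr_{j+1}\quad\hbox{on }P_0 .
\end{equation}
Indeed, let $y\in P_0$ and let $y^*\in S_j$ be nearest to $y$. If $y^*\in B$, then $|y-\pi(y^*)|\le K|y-y^*|$. Otherwise $|y-y^*|\ge\kappa h/2$, while $\dist(y,F)\le2h$. For $j=0$ put $\gamma'=\gamma$, $b'=b$, $P_0=\R^n$ and $F=S_0$. Then (\ref{pole}) holds as well.

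By (I), the number of components of the set
$$
G=\{y\in D\cap P_0:\ r_{j+1}(y)\rho(y)\le b'\}
$$
is at most a geometric constant $l$. These components are closed in $D$. Follow $\gamma'$ to its first point in $G$, then to its last point in the same component, then to its next point in $G$, and so on. This divides $\gamma'$ into at most $2l+1$ arcs of two kinds. The ends of an arc of the first kind lie in one component of $G$, so they are linked by (\ref{pole}). The interior of an arc of the second kind misses $G$. On such an arc $\int ds/r_{j+1}\le\int\rho\,ds/b'\le1$, so its ends are linked by $(*_{j+1})$. Composition of these links proves $(*_j)$.

Now let $b>R_p(x,\lambda)$. A curve from $x$ of cost less than $b$ contains a point $z'$ with $\lambda\rho(z')\le b$. By $(*_0)$, $x$ is $(K_0,Cb)$-linked to $z'$. The point $y=\Psi z'$ satisfies $\lambda\rho(y)\le Cb$. Hence $\widetilde R_p(x,\lambda)\le Cb$ for $k=K_0$; if $y=x$, we use the constant path and the bound $m_F\le\lambda$.

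\vskip 0.3cm
{\sc Proof of Theorem~3.} We first show that $\log\widetilde R_p$ is tame. Apply Lemma~2 to the functions $m_F$, $r_j$ and $\dist(\cdot,Z_i)$ of $z\in D$, with parameters $(\lambda,F)\in(0,1]\times X^k$. Let $E_1,\dots,E_l$ be the closures in $D$ of the fibres of the pieces. Call $x=z_0,z_1,\dots,z_l$ a chain if any two consecutive points lie in a common set $E_i$.

A path from $x$ to $y$ is a connected set covered by the closed sets $E_i$. So it contains a chain ending at $y$, with repetitions allowed. Conversely, by Lemma~2 and the continuity of $m_F\rho$ in the open set $D$, the points of a chain can be joined by a path on which $m_F\rho\le C\max_i(m_F\rho)(z_i)$. Hence
$$
\widetilde R_p(x,\lambda)\asymp\inf_{F,\ {\rm chains}}\max\Bigl\{\lambda\rho_p(z_l),\ \max_{0\le i\le l}(m_F\rho_p)(z_i)\Bigr\}.
$$
The admissible $(x,\lambda,F,z_1,\dots,z_l)$ form a subanalytic set which does not depend on the exponents. By Lemma~1, $\log\widetilde R_p$ is tame.

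Define $\widetilde\sigma(p)$ as in Definition~3, with $\widetilde R_p$ in place of $R_p$. Put $H_1=\log^+\widetilde R_p$, $H_2=\log^+(1/(vV))$ and
$$
H(T)=\sup_{x,\lambda}\min\{H_1,\ T-H_2\}.
$$
By Lemma~1 this is a tame function of $t=\exp(-T)$. For large $T$ we have $0\le H(T)\le T$. Thus $H(T)=\theta T+O(1)$ for $T\ge T_0$, where $\theta$ is a rational function of $(p,\alpha,\beta)$ with rational coefficients on each piece of a finite semialgebraic partition.

Let $\sigma\ge0$. Since $vV$ is bounded, $(vV)^\sigma\widetilde R_p$ is bounded if and only if $H_1\le\sigma H_2+C$. This inequality is equivalent to $\theta\le\sigma/(1+\sigma)$. In one direction, bound the minimum by the average of its two terms with weights $1/(1+\sigma)$ and $\sigma/(1+\sigma)$. In the other, take $T=H_1+H_2+T_0$. Therefore $\widetilde\sigma=\theta/(1-\theta)$; here $\theta<1$, because $\widetilde\sigma(p)$ is finite by Lemma~6. So $\widetilde\sigma$ has the form stated in the theorem.

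By Lemma~6, $\widetilde\sigma(q)\le\sigma(q)\le\widetilde\sigma(p)$ for $p<q$. Hence $\sigma(q)=\widetilde\sigma(q)$ at every point $q>1$ where $\widetilde\sigma$ is continuous. Theorem~3 is proved.
\vskip 0.3cm

We now show that, for $w\equiv1$, the values $p=1$ and $p=2$ are never exceptional.

\stat{Theorem~4.} If $w\equiv1$, then $\sigma$ is continuous on $[1,3)$.

\pf Fix $p_0<3$ and let $1\le p<q\le p_0$. Fix $x,\lambda$ and put $t=r_n(x)$. Call a quantity {\it controlled} if it is at least $ct^M$, where $c,M$ do not depend on $x,\lambda,p,q$. We shall find a curve from $x$ whose cost with respect to $\rho_q$ is at most $CR_q(x,\lambda)$, and along which $r_n$ is controlled. Then $R_p\le Ct^{-M(q-p)}R_q$, and (\ref{dec}) gives $0\le\sigma(p)-\sigma(q)\le M(q-p)/\delta$. This proves the theorem.

{\it Step 1.} Take a curve $\gamma$ of cost at most $2R_q(x,\lambda)\le2t^{-n}$. If $n\ge3$, then $\rho_q\ge r_{n-2}^{-3/p_0}$. Since $r_{n-2}$ is $1$-Lipschitz, integration gives $r_{n-2}^{1-3/p_0}\le Ct^{-n}$ along $\gamma$. So $r_{n-2}$ is controlled along $\gamma$.

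{\it Step 2.} We modify $\gamma$ so that $r_{n-1}$ is controlled. Let $\Sigma=S_{n-2}\setminus S_{n-3}$, with $\Sigma=S_0$ if $n=2$. Consider the following property of a point $y\in\Sigma$, a radius $\eta$ and a constant $A\ge1$.

(P) {\it Any points $z,z'$ of one component of $D\cap B(y,\eta)$ can be joined by a path in $D\cap B(y,A\eta)$ on which $h_i\ge\min\{h_i(z),h_i(z')\}/A$ for $i=n-1,n$, and which contains a point with $h_{n-1}\ge\eta/A$.}

We claim that (P) holds with a geometric constant $A$ for all small $\eta$, locally uniformly in $y$. Apply Lemma~5 at $y$ with $j=n-2$; for $n=2$ let $P=\R^2$ and let $\pi$ be the identity. By (a), the points $z,z'$ can be moved to $\pi(z),\pi(z')$ with all $h_i$ changing by bounded factors. On the two-dimensional plane $P$, near $y$, we have $h_{n-1}\asymp|\cdot-y|$ and $h_n\asymp\dist(\cdot,X\cap P)$, as in the proof of (\ref{pole}).

A local component of the subanalytic set $D\cap P$ at $y$ is a punctured disc, for which (P) is obvious, or a sector $\theta_1(r)<\theta<\theta_2(r)$ in polar coordinates. By the Puiseux expansions, $r\theta_i'(r)\to0$ and $r(\theta_2-\theta_1)$ increases for small $r$. The distance to the boundary of the sector is then comparable, with absolute constants, to $r\min\{\theta-\theta_1,\theta_2-\theta\}$. Join both points along circles to the middle line of the sector, and follow this line out to the radius $K\eta$. This proves (P) at $y$. By Lemma~5(b), all points of $\Sigma$ close to $y$ are sent to $y$ by $\pi$, and hence by $K$-automorphisms. This gives the local uniformity.

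For fixed $A$, property (P) is a subanalytic condition on $(y,\eta)$. By the \L ojasiewicz inequality it holds for $\eta\le ch_{n-2}(y)^M$, and for $\eta\le c$ if $n=2$. So we can choose a controlled $\eta\le t/10$, with $\lambda/\eta$ an integer, such that (P) holds for radii up to $11A\eta$ at all points of $S_{n-2}$ within distance $3\eta$ of $\gamma$. If $n\ge3$, we also require $r_{n-2}\ge100A^2\eta$ along $\gamma$.

Divide $[0,\lambda]$ into intervals of length $\eta$. On the $i$-th interval choose a point $z_i$ of $\gamma$ where $\rho_q$ is least. Then $\eta\sum\rho_q(z_i)$ is at most the cost of $\gamma$. If $h_{n-1}(z_i)\ge3\eta$, put $z_i^*=z_i$. Otherwise call $z_i$ low, take a nearest point $y_i\in\Sigma$, and apply (P) with $z=z'=z_i$. This gives a point $z_i^*$, in the same component of $D\cap B(y_i,3A\eta)$ as $z_i$, with $h_{n-1}(z_i^*)\ge\eta/A$ and $h_n(z_i^*)\ge h_n(z_i)/A$.

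We keep the arc of $\gamma$ from $x$ to $z_1$; the point $z_1$ is not low. We also keep the arc from $z_i$ to $z_{i+1}$ if neither end is low. On these arcs $h_{n-1}\ge\eta$. In the remaining case $z_i^*,z_{i+1}^*$ lie in one component of $D\cap B(y,11A\eta)$, where $y=y_i$ or $y=y_{i+1}$. By (P) and (I) they are joined by an arc of length at most $C\eta$ on which
$$
h_{n-1}\ge c\eta,\qquad h_n\ge c\min\{h_n(z_i),h_n(z_{i+1})\}.
$$
At $z_i$ and $z_{i+1}$ we have $h_{n-1}\le5\eta$, and $r_1,\dots,r_{n-2}$ vary by bounded factors near these points. So $\rho_q\le C(\rho_q(z_i)+\rho_q(z_{i+1}))$ on the new arc. Traverse it with unit speed and rest at its end for the time $2\eta$. Rest also at the last point $z_i^*$ for the time $\eta$, and keep the time interval $[0,\lambda]$. The new curve has cost at most $CR_q$, and $r_{n-1}$ is controlled along it.

{\it Step 3.} Let $\Omega$ be the closure of the set of points which have more than one nearest point in $X$. It is subanalytic and does not meet the $C^2$-hypersurface $X\setminus S_{n-2}$. By the \L ojasiewicz inequality, $\dist(y,\Omega)\ge ch_{n-1}(y)^M$ for $y\in X$. So there is a controlled $\eta'\le t$ with two properties: $2\eta'\le r_{n-1}$ along the curve, and $\dist(y,\Omega)\ge10\eta'$ for all $y\in X$ within distance $\eta'$ of the curve. At these points the principal curvatures of $X$ are at most $1/(10\eta')$ in absolute value, and normal segments of length $\eta'$ realize the distance to $X$ [23, Theorem 4.8].

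Move every point of the curve with $h_n<\eta'$ along the normal to the level $h_n=\eta'$. This map is locally $2$-Lipschitz, does not decrease $r_n$, and changes the other $r_j$ by at most a factor $2$. After slowing the curve down we obtain the required curve.
\vskip 0.3cm

Combining Theorems 2, 3 and 4 we obtain

\stat{Corollary~1.} For all but finitely many $p\ge1$, and for all $1\le p<3$ if $w\equiv1$, the following holds for $s\ge p$. The embedding $W^1_p(D,w)\hookrightarrow L_s(D,v)$ is compact if $s<1/\sigma(p)$ and fails if $s>1/\sigma(p)$.

\stat{Corollary~2.} For every bounded subanalytic domain $D$ and every rational $p\in[1,3)$, the number $\sup\{s:W^1_p(D)\subset L_s(D)\}$ is rational or infinite.

\pf This number equals $\max\{p,1/\sigma(p)\}$. By Theorems 3 and 4, $\sigma(p)$ is a finite one-sided limit at $p$ of a rational function with rational coefficients.

\head{5.~Solvability of the degenerate Neumann problem}

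Consider the problem
$$
-\dv(w\nabla u)+wu=f\quad\hbox{in }D,\qquad w\,\partial u/\partial\nu=0\quad\hbox{on }\partial D .
$$
A weak solution is a function $u\in W^1_2(D,w)$ such that
$$
\int_D(\nabla u\cdot\nabla\phi+u\phi)\,w\,dx=\int_Df\phi\,dx
$$
for all bounded $\phi\in W^1_2(D,w)$. Let $\sigma$ correspond to the weights $w$ and $v\equiv1$.

\stat{Theorem~5.} Let $1<r\le2$. If $1-1/r>\sigma(2)$, then the problem has a unique weak solution for every $f\in L_r(D)$. If $1-1/r<\sigma(2+0)$, then for some $f\in L_r(D)$ it has no weak solution. For $w\equiv1$ the two thresholds coincide and are rational.

\pf Put $s=r/(r-1)$. By truncation, bounded functions are dense in $W^1_2(D,w)$. In the first case the right-hand side is a bounded functional on this Hilbert space by Theorem~2, and the Riesz representation theorem applies.

Suppose that a solution exists for every $f\in L_r(D)$. Then the set of bounded functions in the unit ball of $W^1_2(D,w)$ is weakly bounded in $L_s(D)$, and hence bounded there. So $W^1_2(D,w)$ embeds into $L_s(D)$, and $1/s\ge\sigma(2+0)$ by Theorem~2. The last assertion follows from Theorems 3 and 4.

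\vskip 0.5cm
\centerline{REFERENCES}

\begin{enumerate}
\item Kufner A. {\it Weighted Sobolev spaces.} -- Leipzig: Teubner, 1980.

\item Maz'ya V. {\it Sobolev spaces.} -- Berlin: Springer, 1985.

\item Maz'ya V., Poborchi S. {\it Differentiable functions on bad domains.} -- Singapore: World Scientific, 1997.

\item Gol'dshtein V., Ukhlov A. {\it Weighted Sobolev spaces and embedding theorems.}// Trans. Amer. Math. Soc. -- 2009. -- V.~361. -- P.~3829--3850.

\item Gol'dshtein V., Gurov L. {\it Applications of change of variables operators for exact embedding theorems.}// Integral Equations Operator Theory -- 1994. -- V.~19. -- P.~1--24.

\item Haj\l asz P., Koskela P. {\it Isoperimetric inequalities and imbedding theorems in irregular domains.}// J. London Math. Soc. -- 1998. -- V.~58. -- P.~425--450.

\item Kilpel\"ainen T., Mal\'y J. {\it Sobolev inequalities on sets with irregular boundaries.}// Z. Anal. Anwendungen -- 2000. -- V.~19. -- P.~369--380.

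\item Besov O.~V. {\it The Sobolev embedding theorem for a domain with an irregular boundary.}// Doklady Mathematics -- 2000. -- V.~62. -- P.~22--25.

\item Bos L.~P., Milman P.~D. {\it Sobolev--Gagliardo--Nirenberg and Markov type inequalities on subanalytic domains.}// Geom. Funct. Anal. -- 1995. -- V.~5. -- P.~853--923.

\item Valette A., Valette G. {\it Poincar\'e inequality on subanalytic sets.}// J. Geom. Anal. -- 2021. -- V.~31.

\item Valette G. {\it On Sobolev spaces of bounded subanalytic manifolds.}// Math. Ann. -- 2024.

\item Mostowski T. {\it Lipschitz equisingularity.}// Dissertationes Math. -- 1985. -- V.~243.

\item Parusi\'nski A. {\it Lipschitz properties of semi-analytic sets.}// Ann. Inst. Fourier -- 1988. -- V.~38. -- P.~189--213.

\item Parusi\'nski A. {\it Lipschitz stratification of subanalytic sets.}// Ann. Sci. \'Ecole Norm. Sup. -- 1994. -- V.~27. -- P.~661--696.

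\item de Rham G. {\it Differentiable manifolds.} -- Berlin: Springer, 1984.

\item Semmes S. {\it Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities.}// Selecta Math. -- 1996. -- V.~2. -- P.~155--295.

\item Buckley S., Koskela P. {\it Criteria for imbeddings of Sobolev--Poincar\'e type.}// Internat. Math. Res. Notices -- 1996. -- N.~18. -- P.~881--901.

\item Shvartsman P. {\it On Sobolev extension domains in $\R^n$.}// J. Funct. Anal. -- 2010. -- V.~258. -- P.~2205--2245.

\item Kurdyka K., Orro P. {\it Distance g\'eod\'esique sur un sous-analytique.}// Rev. Mat. Univ. Complut. Madrid -- 1997. -- V.~10. -- P.~173--182.

\item van den Dries L., Miller C. {\it Geometric categories and o-minimal structures.}// Duke Math. J. -- 1996. -- V.~84. -- P.~497--540.

\item Yomdin Y., Comte G. {\it Tame geometry with application in smooth analysis.} -- Berlin: Springer (Lecture Notes in Mathematics, 1834), 2004.

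\item Lion J.-M., Rolin J.-P. {\it Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles.}// Ann. Inst. Fourier -- 1997. -- V.~47. -- P.~859--884.

\item Federer H. {\it Curvature measures.}// Trans. Amer. Math. Soc. -- 1959. -- V.~93. -- P.~418--491.
\end{enumerate}

\end{document}
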